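\documentclass[letterpaper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAN}{\operatorname{CAN}}

\begin{document}

\title{Improving Roux's Bound for Covering Arrays via Parity Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}
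\maketitle

\begin{abstract}
Roux proved in 1987 that $(7.56444+o(1))\log k$ rows suffice for a binary covering array of strength three with $k$ columns. We lower the constant to $7.56376$. Roux's arrays have random balanced columns. In ours, each block of six entries of a column also has odd weight. More generally, let $d(t,v)$ be the best constant for strength $t$ and $v$ symbols, and let $D_{t,v}$ be the probabilistic bound given by balanced columns. We prove $d(t,v)<D_{t,v}$ for every $t\ge3$ and every $v\ge2$. For $v=2$, this improves the best known asymptotic bound at every strength $t\ge3$. The strict improvement persists when every pattern must occur in more than a $\gamma$ fraction of the rows, throughout the feasible range $0\le\gamma<v^{-t}$. For prime powers $q\ge3$, an inner code with many parity checks also beats the bound from covering perfect hash families. For example, it lowers the bound on $d(3,3)$ from $32.03$ to $26.38$.
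\end{abstract}

\section{Introduction}\label{sec:introduction}

The problem of $t$-independent families goes back to Kleitman and Spencer~\cite{KS73}. It asks for the largest number of subsets of an $N$-element set such that, for any $t$ of them, all $2^t$ cells of the Venn diagram are nonempty. The answer is known for $t=2$. For $t\ge3$, even its exponential growth rate is unknown. The best constructions have been random sets of size $N/2$, analyzed for $t=3$ by Roux~\cite{Roux87} in 1987. To our knowledge, it has been open since then whether any construction has a larger exponent. We show that one does, for every $t\ge3$.

Let $t,v\ge2$ be integers. A \emph{covering array} of strength $t$ is an $N\times k$ array over $v$ symbols in which any $t$ columns contain each of the $v^t$ possible patterns as a row. For $v=2$, the columns are the indicator vectors of a $t$-independent family, and the rows form a \emph{$(k,t)$-universal set}. These objects are used in software and hardware testing~\cite{Survey11} and in derandomization~\cite{NSS95}.

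Let $\CAN(t,k,v)$ be the least possible number of rows. With logarithms to base $2$, define
\[
d(t,v):=\limsup_{k\to\infty}\frac{\CAN(t,k,v)}{\log k}.
\]
A column is \emph{balanced} if all symbols occur in it equally often. For $t\ge3$, independent random balanced columns give
\begin{equation}\label{eq:intro-D}
d(t,v)\le D_{t,v}:=\frac{t-1}{(t-1)\log(1-\eps)+\frac tv\log\frac{1+(v-1)\eps}{1-\eps}},
\end{equation}
where $\eps$ is the unique root in $(0,1)$ of $(1+(v-1)\eps)^t=v^t\eps$. This closed form is derived in Section~\ref{subsec:probabilistic}. Roux's bound is the case
\[
D_{3,2}=\frac{4}{4-5\log\varphi}=7.56443\ldots,\qquad \varphi:=\frac{1+\sqrt5}{2}.
\]

\subsection{Previous results}

\paragraph{Binary covering arrays.}
Katona~\cite{Katona73} and Kleitman and Spencer~\cite{KS73} determined $\CAN(2,k,2)$, and their result gives $d(2,2)=1$. For strength three, the known bounds are $3.21256\le d(3,2)\le7.56444$, see Sloane~\cite{Sloane93} and the survey~\cite{Survey11}. For general $t$ and $v$, Godbole, Skipper and Sunley~\cite{GSS96} applied the local lemma to uniformly random arrays and obtained $d(t,v)\le(t-1)/\log\frac{v^t}{v^t-1}$. Yuan, Koch and Godbole~\cite{YKG14} and Franceti\'c and Stevens~\cite{FS17} improved this by extending Roux's use of balanced columns. In particular, the binary bounds $27.32$, $79.74$ and $209.13$ computed in~\cite{FS17} for $t=4,5,6$ are the values of $D_{t,2}$. We know of no smaller bound on $d(t,2)$ for any $t\ge3$.

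\paragraph{Larger alphabets.}
Gargano, K\"orner and Vaccaro~\cite{GKV93} proved $d(2,v)=v/2$. For $t\ge3$, Sarkar and Colbourn~\cite{SC17} obtained bounds from groups acting on the symbols. Over a field $\F_q$, one can also use \emph{covering perfect hash families}~\cite{SMC06}. Their asymptotics were studied by Colbourn, Lanus and Sarkar~\cite{CLS18} and by Das and M\'esz\'aros~\cite{DM17}. Let $\pi$ be the probability that $t$ random nonzero vectors of $\F_q^t$ are linearly independent. Random families of this kind give
\begin{equation}\label{eq:intro-H}
d(t,q)\le H_{t,q}:=\frac{(t-1)(q^t-1)}{-\log(1-\pi)}.
\end{equation}
The explicit bound in~\cite{DM17} is $d(t,q)\le(t-1)q^t/(2\log q-\log(q+1))$. Recently, Shokri, Moura and Stevens~\cite{SMS26} constructed such families algebraically. For fixed $t$ and $q$, their construction has a bounded number of columns, so it does not bound $d(t,q)$.

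\paragraph{Higher index.}
One may require every pattern to occur at least $\lambda$ times. Calbert and Dougherty~\cite{CD22} showed that the least number of rows is then $\Theta_{t,v}(\log k+\lambda)$. We consider $\lambda$ proportional to the number of rows.

\paragraph{Inner codes.}
K\"orner and Marton~\cite{KM88} beat the probabilistic bound for perfect hashing by concatenating a short inner code with a random outer code. Xing and Yuan~\cite{XY23} observed that the inner code only needs a small failure probability. Li and Shi~\cite{LS26} used single parity checks in this framework. Yuan and Zhu~\cite{YZ26} improved the trifference bound with an inner code defined by one parity condition, chosen so that a third-order correlation outweighs the second-order ones. Our construction is based on this last idea. Related uses of parity appear in Thomason's work on Ramsey multiplicity~\cite{Tho97} and in the union-free families of Coppersmith and Shearer~\cite{CS98}.

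\subsection{Our results}

The first result improves Roux's bound with an inner code of length six.

\begin{thm}[Strength three]\label{thm:intro-roux}
We have $d(3,2)<7.56376<D_{3,2}$.
\end{thm}

The same construction, with a longer check, works for all parameters.

\begin{thm}[All strengths and alphabets]\label{thm:intro-all}
For every $t\ge3$ and every $v\ge2$, we have $d(t,v)<D_{t,v}$.
\end{thm}

For $t=2$, balanced columns give the true value when $v=2$, and do not when $v\ge3$~\cite{FS17,GKV93}. Hence the probabilistic bound is sharp only for $t=v=2$.

Next, let $d_\gamma(t,v)$ be the analogue of $d(t,v)$ when each pattern must occur in more than $\gamma N$ of the $N$ rows. This is possible only if $\gamma<v^{-t}$. Let $D_{t,v}(\gamma)$ be the corresponding bound from random balanced columns, defined in~\eqref{eq:D-gamma}.

\begin{thm}[Linear index]\label{thm:intro-index}
For every $t\ge3$, every $v\ge2$ and every $0\le\gamma<v^{-t}$, we have $d_\gamma(t,v)<D_{t,v}(\gamma)$.
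\end{thm}

For prime powers $q\ge3$, the probabilistic bound competes with~\eqref{eq:intro-H}. We improve that bound as well.

\begin{thm}[Prime powers]\label{thm:intro-prime}
For every $t\ge3$ and every prime power $q\ge3$, we have
\[
d(t,q)<\frac{(t-1)q^t}{\log q}<H_{t,q}.
\]
Moreover, $d(3,3)<26.38$, whereas $D_{3,3}\approx32.03$ and $H_{3,3}\approx35.37$.
\end{thm}

The gains in Theorem~\ref{thm:intro-all} are explicit but small, and they decay doubly exponentially in $t$. The theorem settles whether the probabilistic bound is sharp. It does not determine $d(t,2)$, whose order of magnitude remains between $2^t$ and $t2^t$.

\subsection{Proof ideas}

We build each column from blocks of length $n$, drawn from an inner code $\cC$. Following~\cite{YZ26}, we let $\cC$ be defined by a parity check and expand its indicator function. A $j$-wise correlation $m_j$ among the entries of one row of a bad tuple of columns then contributes a term proportional to $m_j^n$. The second-order term hurts, and the third-order term can be given a helpful sign. So we need $|m_3|>|m_2|$.

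\paragraph{Balanced columns.}
Take $v=2$ and $t=3$, and suppose that three uniformly random columns miss the pattern $000$. Each row is then uniform on the other seven patterns. In $\pm1$ notation, all seven nontrivial correlations equal $-1/7$. The required inequality therefore fails.

Our main observation is that balancing the columns breaks this tie in the right direction. If three balanced columns miss $000$, a typical row has a tilted distribution with
\[
m_1=0,\qquad m_2=-\eps,\qquad m_3=-\eps(1+\eps),\qquad\text{where }\eps=\sqrt5-2.
\]
Let $n$ be even and let $\cC$ consist of the vectors of odd weight. This code is closed under complementation, so all eight patterns behave alike. Compared with Roux's construction, each block multiplies our bound on the failure probability by
\[
1+3m_2^n-m_3^n=1-\eps^n\bigl((1+\eps)^n-3\bigr).
\]
This is less than $1$ for $n=6$. To keep the tilt, we need a concatenation bound in which the whole column is balanced although its blocks are not, see Lemma~\ref{lem:concatenation}.

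\paragraph{Higher strength and index.}
For general $t$, $v$ and $\gamma$, the correlations turn out to be $m_j=(\eps^j-\eps)/(1-\eps)$ for a suitable $\eps$. They increase in absolute value with $j$. For even $t$, the top term has the wrong sign, so we cannot simply let $n$ grow. Instead, we take $n$ close to $2/\eps$. At this length, the terms of order $j\ge3$ have nearly equal values of $m_j^n$, while $m_2^n$ is smaller by a factor of about $e^2$. The alternating sum is then negative.

\paragraph{Prime powers.}
When $q\ge3$, there are checks of length three that are satisfied by all constant vectors. The first-order Reed--Muller code satisfies one for every three collinear points. Used as an inner code, it gives blocks similar to those of a covering perfect hash family. The gain comes from estimating the failure probability for one pattern at a time, instead of asking a single block to cover all patterns.

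\subsection{Organization}

Section~\ref{sec:prelims} proves the concatenation bound and derives the probabilistic bound from it. Section~\ref{sec:parity} analyzes a single parity check and proves Theorems~\ref{thm:intro-roux}--\ref{thm:intro-index}. Section~\ref{sec:prime} treats prime power alphabets.

\section{Preliminaries}\label{sec:prelims}

The alphabet $\Sigma$ is an abelian group of order $v\ge2$. It will be $\Z_v$ in Section~\ref{sec:parity} and $\F_q$ in Section~\ref{sec:prime}. For a vector $\bx$ over $\Sigma$, let $|\bx|_0$ be its number of zero entries. We write $\ind[A]$ for the indicator of an event $A$, and use the conventions $0^0=1$ and $0\log0=0$.

\subsection{Covering arrays}\label{subsec:covering}

We identify an array with its set of columns. For $\bx_1,\ldots,\bx_t\in\Sigma^N$ and a pattern $\ba\in\Sigma^t$, let
\[
J_{\ba}(\bx_1,\ldots,\bx_t):=\bigl|\{r:(\bx_i)_r=a_i\text{ for all }i=1,\ldots,t\}\bigr|.
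\]

\begin{defn}
Let $0\le\gamma<v^{-t}$. A subset of $\Sigma^N$ is \emph{$(t,\gamma)$-covering} if $J_{\ba}(\bx_1,\ldots,\bx_t)>\gamma N$ for all distinct members $\bx_1,\ldots,\bx_t$ and all $\ba\in\Sigma^t$. For $k\ge t$, let $\CAN_\gamma(t,k,v)$ be the least $N$ for which such a subset of size $k$ exists. Put
\[
d_\gamma(t,v):=\limsup_{k\to\infty}\frac{\CAN_\gamma(t,k,v)}{\log k}.
\]
\end{defn}

Thus $d_0(t,v)=d(t,v)$.

\subsection{Concatenation with balanced columns}\label{subsec:concatenation}

Call a nonempty code $\cC\subseteq\Sigma^n$ \emph{invariant} if it is closed under adding constant vectors $(c,\ldots,c)$. Let $\bx_1,\ldots,\bx_t$ be independent uniform elements of $\cC$. For $0\le w\le1$ and $z>0$, define
\[
M_{\cC}(w,z):=\E\Bigl[w^{J_{\bzero}(\bx_1,\ldots,\bx_t)}\,z^{|\bx_1|_0+\cdots+|\bx_t|_0}\Bigr].
\]
For an invariant code, $M_{\cC}(w,z)>0$, since $J_{\bzero}=0$ whenever $\bx_1-\bx_2$ is a nonzero constant vector.

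The next lemma adapts the sampling and deletion arguments of~\cite{XY23,YZ26} to balanced columns. The parameter $z$ records the effect of balancing.

\begin{lemma}\label{lem:concatenation}
Let $t\ge2$, let $0\le\gamma<v^{-t}$, and let $\cC\subseteq\Sigma^n$ be invariant. Let $z>0$ and $0\le w\le1$, with $w>0$ if $\gamma>0$. If
\[
E_{\cC}:=-\frac1n\log M_{\cC}(w,z)+\frac tv\log z+\gamma\log w
\]
is positive, then $d_\gamma(t,v)\le(t-1)/E_{\cC}$.
\end{lemma}

\begin{proof}
Let $K$ be a multiple of $|\cC|$ and put $N=nK$. Let $\cT\subseteq\cC^K$ be the set of concatenations that use each word of $\cC$ exactly $K/|\cC|$ times. Its size is the largest of at most $(K+1)^{|\cC|}$ multinomial coefficients with sum $|\cC|^K$. Hence $|\cT|\ge|\cC|^K(K+1)^{-|\cC|}$. Since $\cC$ is invariant, so is $\cT$, and every vector in $\cT$ is balanced.

Draw $\bx_1,\ldots,\bx_t$ independently and uniformly from $\cT$. By invariance, $J_{\ba}$ has the same distribution for every $\ba$. Since $\sum_i|\bx_i|_0=tN/v$, we have
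\[
\ind[J_{\bzero}\le\gamma N]\le w^{-\gamma N}z^{-tN/v}\cdot w^{J_{\bzero}}z^{\sum_i|\bx_i|_0}.
\]
The right side is nonnegative on all $t$-tuples from $\cC^K$. Replacing the uniform distribution on $\cT$ by that on $\cC^K$ therefore costs a factor of at most $(K+1)^{|\cC|}$ for each column. The $K$ blocks then become independent, and we obtain
\begin{equation}\label{eq:failure}
\Pr[J_{\ba}\le\gamma N]\le(K+1)^{t|\cC|}\,w^{-\gamma N}z^{-tN/v}M_{\cC}(w,z)^K=(K+1)^{t|\cC|}\,2^{-E_{\cC}N}.
\end{equation}

Fix $0<R<E_{\cC}/(t-1)$. Given a large $k$, let $N$ be the least multiple of $n|\cC|$ with $2^{RN}\ge k$. Draw $2k$ independent uniform vectors from $\cT$. Call a set of $t$ indices \emph{bad} if the corresponding vectors have $J_{\ba}\le\gamma N$ for some $\ba$. By~\eqref{eq:failure}, the expected number of bad sets is at most
\[
(2k)^tv^t(K+1)^{t|\cC|}2^{-E_{\cC}N}\le k\cdot(2v)^t(K+1)^{t|\cC|}2^{-(E_{\cC}-(t-1)R)N}=o(k).
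\]
Fix an outcome with at most $k$ bad sets, and remove one index from each. At least $k$ indices survive, and they contain no bad set. The surviving vectors are distinct, because a tuple with two equal vectors misses some pattern. Hence $\CAN_\gamma(t,k,v)\le N=(\log k)/R+O(1)$. Letting $R$ tend to $E_{\cC}/(t-1)$ completes the proof.
\end{proof}

\subsection{The probabilistic bound}\label{subsec:probabilistic}

From now on, $t\ge3$ and $0\le\gamma<v^{-t}$. We first introduce the parameter that determines the tilt.

\begin{lemma}\label{lem:epsilon}
There is a unique $\eps\in(0,1)$ such that
\begin{equation}\label{eq:epsilon}
\left(\frac{1+(v-1)\eps}{v}\right)^t=\gamma+(1-\gamma)\eps.
\end{equation}
It satisfies $\eps<1/4$ if $t=3$, and $\eps<0.36/t$ if $t\ge4$.
\end{lemma}

\begin{proof}
Let $f(x)=\bigl((1+(v-1)x)/v\bigr)^t-\gamma-(1-\gamma)x$. This function is strictly convex on $[0,1]$, with $f(0)>0$, $f(1)=0$ and $f'(1)=t(v-1)/v-(1-\gamma)>0$. So it has exactly one zero $\eps$ in $(0,1)$, and $f(x)<0$ implies $\eps<x$.

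On $[0,1]$, we have $f(x)\le\bigl((1+x)/2\bigr)^t-x$. For $t=3$, this gives $f(1/4)\le(5/8)^3-1/4<0$. For $t\ge4$, it gives $f(0.36/t)<2^{-t}e^{0.36}-0.36/t<0$, since $t2^{-t}e^{0.36}\le e^{0.36}/4<0.36$.
\end{proof}

Set
\begin{equation}\label{eq:wz}
w:=\frac{\gamma(1-\eps)}{\gamma+(1-\gamma)\eps},\qquad z:=\frac{1+(v-1)\eps}{1-\eps}.
\end{equation}
These values satisfy the hypotheses of Lemma~\ref{lem:concatenation}. Let $\nu$ be the distribution on $\Sigma$ that outputs $0$ with probability $\eps$, and otherwise outputs a uniform symbol. For $\by\in\Sigma^t$, define
\begin{equation}\label{eq:mu}
\mu(\by):=\frac{\nu(y_1)\cdots\nu(y_t)-\eps\,\ind[\by=\bzero]}{1-\eps}.
\end{equation}
By~\eqref{eq:epsilon}, we have $\mu(\bzero)=\gamma\ge0$. Thus $\mu$ is a probability distribution, and each of its $t$ marginals is uniform. Moreover, $\nu(y)=(1-\eps)z^{\ind[y=0]}/v$ and $w\nu(0)^t=\nu(0)^t-\eps$. These two identities give
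\begin{equation}\label{eq:tilt}
v^{-t}\,w^{\ind[\by=\bzero]}z^{|\by|_0}=(1-\eps)^{1-t}\mu(\by)\qquad\text{for all }\by\in\Sigma^t.
\end{equation}

Summing~\eqref{eq:tilt} over $\by$ shows that the trivial inner code $\cC=\Sigma$ has $M_{\Sigma}(w,z)=(1-\eps)^{1-t}$. Its exponent in Lemma~\ref{lem:concatenation} is therefore
\[
E_{t,v}(\gamma):=(t-1)\log(1-\eps)+\frac tv\log z+\gamma\log w.
\]
By~\eqref{eq:tilt}, this equals the relative entropy $\sum_{\by}\mu(\by)\log(v^t\mu(\by))$. It is positive because $\mu$ is not uniform. We obtain the probabilistic bound
\begin{equation}\label{eq:D-gamma}
d_\gamma(t,v)\le D_{t,v}(\gamma):=\frac{t-1}{E_{t,v}(\gamma)},
\end{equation}
and $D_{t,v}(0)$ is the constant $D_{t,v}$ in~\eqref{eq:intro-D}.

Nothing is lost in this estimate. Since $\mu$ has uniform marginals and $\mu(\bzero)=\gamma$, counting the tuples of balanced columns whose joint type is close to $\mu$ shows that~\eqref{eq:failure} has the correct exponent for $\cC=\Sigma$. The bounds of~\cite{Roux87,YKG14,FS17} rest on upper estimates for this same probability with $\gamma=0$, so none of them is smaller than $D_{t,v}$.

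\section{Covering Arrays Below the Probabilistic Bound}\label{sec:parity}

In this section, $\Sigma=\Z_v$, and $\eps,w,z$ are given by~\eqref{eq:epsilon} and~\eqref{eq:wz}. We evaluate $M_{\cC}(w,z)$ for a code defined by one check. We then treat Roux's case, followed by the general case.

For an invariant code $\cC\subseteq\Sigma^n$, put $\Phi(\cC):=M_{\cC}(w,z)/M_{\Sigma}(w,z)^n$. If $\Phi(\cC)<1$, then Lemma~\ref{lem:concatenation} gives
\begin{equation}\label{eq:gain}
d_\gamma(t,v)\le\frac{t-1}{E_{t,v}(\gamma)-\frac1n\log\Phi(\cC)}<D_{t,v}(\gamma).
\end{equation}

\begin{lemma}\label{lem:check}
Let $c_1,\ldots,c_n$ be units of $\Z_v$ with sum zero, let $b\in\Z_v$, and let
\[
\cC:=\{\bx\in\Z_v^n:c_1x_1+\cdots+c_nx_n=b\}.
\]
Put $g=v-1$ if $b=0$, and $g=-1$ otherwise. Then $\cC$ is invariant, and
\[
\Phi(\cC)=1+\sum_{j=2}^t\binom tj g^jm_j^n,\qquad\text{where }m_j:=\frac{\eps^j-\eps}{1-\eps}.
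\]
\end{lemma}

\begin{proof}
The code is invariant because the coefficients sum to zero, and it has $v^{n-1}$ words. Regard $\bx_1,\ldots,\bx_t$ as the columns of an $n\times t$ array. Applying~\eqref{eq:tilt} to each row, we get
\[
\Phi(\cC)=\E\left[\prod_{i=1}^t v\,\ind[\bx_i\in\cC]\right],
\]
where the $n$ rows are now independent with distribution $\mu$.

Let $\omega$ be a primitive $v$-th root of unity. Then $v\,\ind[\bx\in\cC]=\sum_{h\in\Z_v}\omega^{h(c_1x_1+\cdots+c_nx_n-b)}$. Substituting this for each column and using the independence of the rows gives
\[
\Phi(\cC)=\sum_{\bh\in\Z_v^t}\omega^{-b(h_1+\cdots+h_t)}\prod_{r=1}^n\E_{\by\sim\mu}\bigl[\omega^{c_r\bh\cdot\by}\bigr].
\]
Suppose that $\bh$ has exactly $j$ nonzero entries. Since $c_r$ is a unit, the same holds for $c_r\bh$. For $h\ne0$, we have $\E_{y\sim\nu}[\omega^{hy}]=\eps$. Hence~\eqref{eq:mu} gives $\E_{\by\sim\mu}[\omega^{c_r\bh\cdot\by}]=m_j$.

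Finally, $\sum_{h\ne0}\omega^{-bh}=g$. So the vectors $\bh$ with a given support of size $j$ contribute $g^jm_j^n$ in total. Since $m_0=1$ and $m_1=0$, the formula follows.
\end{proof}

For even $n$, we use the inner code
\[
\cC_n:=\{\bx\in\Z_v^n:x_1-x_2+x_3-\cdots-x_n=1\}.
\]
When $v=2$, this is the set of vectors of odd weight. By Lemma~\ref{lem:check},
\begin{equation}\label{eq:Phi}
\Phi(\cC_n)=1+\eps^nS_n,\qquad S_n:=\sum_{j=2}^t(-1)^j\binom tj\left(\frac{1-\eps^{j-1}}{1-\eps}\right)^n.
\end{equation}
In particular, $S_n=3-(1+\eps)^n$ when $t=3$.

The following bound proves Theorem~\ref{thm:intro-roux}.

\begin{thm}[Strength three]\label{thm:roux}
We have
\[
d(3,2)\le\frac{2}{2-\frac52\log\varphi-\frac16\log\bigl(1-(573-256\sqrt5)\,\varphi^{-18}\bigr)}<7.56376.
\]
\end{thm}

\begin{proof}
Let $t=3$, $v=2$ and $\gamma=0$. Equation~\eqref{eq:epsilon} reads $(1+\eps)^3=8\eps$, so $\eps=\sqrt5-2=\varphi^{-3}$. Then $1-\eps=2\varphi^{-2}$ and $z=\varphi$, which gives
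\[
E_{3,2}(0)=2-\tfrac52\log\varphi=0.2643952\ldots.
\]
Take $n=6$. Since $(1+\eps)^6=(\sqrt5-1)^6=576-256\sqrt5$, equation~\eqref{eq:Phi} gives
\[
1-\Phi(\cC_6)=(573-256\sqrt5)\,\varphi^{-18}>\frac{0.56659}{5778}>9.8\cdot10^{-5}.
\]
Hence $-\frac16\log\Phi(\cC_6)>2.356\cdot10^{-5}$. The denominator in~\eqref{eq:gain} therefore exceeds $0.26441876$, and $2/0.26441876<7.56376$.
\end{proof}

In the language of set systems, for all large $N$ there is a $3$-independent family of at least $2^{0.132209N}$ subsets of an $N$-element set. Roux's exponent is $0.132197\ldots$.

We turn to general parameters. The next theorem is Theorem~\ref{thm:intro-index} with an explicit gain, and its case $\gamma=0$ gives Theorem~\ref{thm:intro-all}.

\begin{thm}\label{thm:general}
Let $t\ge3$, $v\ge2$ and $0\le\gamma<v^{-t}$. Let $\eps$ be given by~\eqref{eq:epsilon}, and put $n:=2\lceil1/\eps\rceil$. Then
\[
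d_\gamma(t,v)\le\frac{t-1}{E_{t,v}(\gamma)+\eps^n/n}<D_{t,v}(\gamma).
\]
\end{thm}

\begin{proof}
It is enough to prove $S_n<-1$. Indeed,~\eqref{eq:Phi} then gives $0<\Phi(\cC_n)<1-\eps^n$. Thus $-\log\Phi(\cC_n)>\eps^n$, and~\eqref{eq:gain} applies. Note that $2\le n\eps<2+2\eps$.

First let $t=3$. The function $(1+x)^{1/x}$ is decreasing, and $\eps<1/4$ by Lemma~\ref{lem:epsilon}. So $(1+\eps)^n\ge(1+\eps)^{2/\eps}>(5/4)^8>5$, and $S_n<-2$.

Now let $t\ge4$. Lemma~\ref{lem:epsilon} gives $t\eps<0.36$, and hence $n\eps<2.18$. For $j\ge2$, put $\beta_j:=1-(1-\eps^{j-1})^n$. Then
\[
0\le\beta_j\le n\eps^{j-1},\qquad \beta_2\ge1-e^{-n\eps}\ge1-e^{-2}>0.86.
\]
Since $\sum_{j=2}^t(-1)^j\binom tj=t-1$, we have
\begin{equation}\label{eq:alternating}
(1-\eps)^nS_n=t-1-\sum_{j=2}^t(-1)^j\binom tj\beta_j
\le t-1-\binom t2\beta_2+\sum_{\substack{j\ge3\\ j\text{ odd}}}\binom tj n\eps^{j-1}.
\end{equation}
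To bound the last sum, use $\binom t{3+i}\le\binom t3t^i/i!$ and $\cosh(0.36)<1.07$. The sum is at most
\[
\binom t3n\eps^2\cosh(t\eps)
=\binom t2\left(1-\frac2t\right)\frac{n\eps\cdot t\eps\cdot\cosh(t\eps)}{3}
<0.28\binom t2\left(1-\frac2t\right).
\]
Dividing~\eqref{eq:alternating} by $\binom t2$ and using $t\ge4$, we obtain
\[
\frac{(1-\eps)^nS_n}{\binom t2}<\frac2t-0.86+0.28\left(1-\frac2t\right)=\frac{1.44}{t}-0.58\le-0.22.
\]
Since $\binom t2\ge6$ and $(1-\eps)^{-n}>1$, it follows that $S_n<-1$.
\end{proof}

\section{Prime Power Alphabets}\label{sec:prime}

For odd $v$, Lemma~\ref{lem:check} also applies to the check $x_1-2x_2+x_3=0$. In this case $g>0$ and $m_j^3<0$ for all $j\ge2$, so every term of the sum is negative. This suggests using many checks of length three at once, which is possible over a field.

Let $q\ge3$ be a prime power. Index the coordinates by the $n=q^t$ points of $\F_q^t$, and take the inner code
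\[
\cC:=\bigl\{(\ba\cdot\bu+b)_{\bu\in\F_q^t}:\ba\in\F_q^t\setminus\{\bzero\},\ b\in\F_q\bigr\}.
\]
This is the first-order Reed--Muller code without its constant words, and it is invariant. Put $F_{t,q}:=M_{\cC}(0,1)$. This is the probability that $t$ random nonconstant affine functions on $\F_q^t$ have no common zero.

Let $\rho$ be the rank of $t$ independent uniform nonzero vectors $\ba_1,\ldots,\ba_t\in\F_q^t$. When these vectors are revealed one at a time, the rank stays at $i$ with probability
\[
\theta_i:=\frac{q^i-1}{q^t-1},
\]
and otherwise increases by one. In particular, the probability $\pi$ in~\eqref{eq:intro-H} is $\prod_{i=1}^{t-1}(1-\theta_i)$.

\begin{lemma}\label{lem:affine}
We have $F_{t,q}=\E[1-q^{\rho-t}]<1/q$.
\end{lemma}

\begin{proof}
Fix $\ba_1,\ldots,\ba_t$. The system $\ba_i\cdot\bu=-b_i$, $1\le i\le t$, is solvable for exactly $q^\rho$ of the $q^t$ choices of $(b_1,\ldots,b_t)$. This proves the equality.

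Next, $1-q^{\rho-t}\le(q^{t-\rho}-1)/q$, both when $\rho=t$ and when $\rho<t$. The quantity $q^{t-\rho}-1$ counts the nonzero $(\lambda_1,\ldots,\lambda_t)\in\F_q^t$ with $\sum_i\lambda_i\ba_i=\bzero$. Each of the $q^t-1$ candidates satisfies this equation with probability at most $1/(q^t-1)$, as we see by revealing last a vector $\ba_i$ with $\lambda_i\ne0$. The probability is zero if only one $\lambda_i$ is nonzero. Hence $\E[q^{t-\rho}-1]<1$, which gives $F_{t,q}<1/q$.
\end{proof}

\begin{thm}[Prime powers]\label{thm:prime}
For every $t\ge3$ and every prime power $q\ge3$,
\[
d(t,q)\le\frac{(t-1)q^t}{-\log F_{t,q}}<\frac{(t-1)q^t}{\log q}<H_{t,q}.
\]
\end{thm}

\begin{proof}
The first inequality is Lemma~\ref{lem:concatenation} with $\gamma=w=0$ and $z=1$. The second follows from Lemma~\ref{lem:affine}. The third is equivalent to $q(1-\pi)>q^{1/q^t}$.

For fixed $j\ge1$, the quantity $\theta_{t-j}=q^{-j}-(1-q^{-j})/(q^t-1)$ increases with $t$. So $1-\pi\ge1-(1-\theta_{t-1})(1-\theta_{t-2})$ is at least its value at $t=3$. This gives
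\[
q(1-\pi)\ge1+\frac{q^3-q^2-q-1}{(q^2+q+1)^2}>1+\frac1{5q},
\]
where we used $q^3-q^2-q-1\ge\frac{14}{27}q^3$ and $q^2+q+1\le\frac{13}9q^2$. On the other hand, $\ln q\le q/e$ gives
\[
q^{1/q^t}\le\exp\left(\frac1{eq^2}\right)<1+\frac1{2q^2}<1+\frac1{5q}.\qedhere
\]
\end{proof}

The affine variant of covering perfect hash families in~\cite{SMC06} is also beaten. It replaces $q^t-1$ in~\eqref{eq:intro-H} by $q^t-q$, and $\pi$ by $\pi'=\prod_{i=1}^{t-1}(1-q^{-i})$. The required comparison is
\[
q(1-\pi')\ge1+\frac1q-\frac1{q^2}\ge1+\frac2{3q}>\exp\left(\frac1{eq}\right)\ge q^{1/q^{t-1}}.
\]

For $t=3$, the ranks $\rho=1$ and $\rho=2$ have probabilities $1/(q^2+q+1)^2$ and $q(q+1)(q+2)/(q^2+q+1)^2$, respectively. Lemma~\ref{lem:affine} then gives
\[
F_{3,q}=\frac{(q^2-1)(q+2+q^{-2})}{(q^2+q+1)^2}.
\]
In particular, $F_{3,3}=368/1521$, and so $d(3,3)\le54/\log(1521/368)<26.38$. This completes the proof of Theorem~\ref{thm:intro-prime}.

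Table~\ref{tab:small} compares the first bound of Theorem~\ref{thm:prime} with the two earlier bounds. In each listed case, it improves the better of them by more than $12\%$.

\begin{table}[htbp]
\centering
\caption{Upper bounds on $d(t,q)$ for small $t$ and $q$. The last column is rounded up.}
\label{tab:small}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}cc rr cr@{}}
\toprule
$t$ & $q$ & $D_{t,q}$ & $H_{t,q}$ & $F_{t,q}$ & Theorem~\ref{thm:prime}\\
\midrule
3 & 3 & 32.03 & 35.37 & 0.24195 & 26.38\\
3 & 4 & 81.35 & 67.53 & 0.20621 & 56.20\\
3 & 5 & 163.91 & 113.38 & 0.17582 & 99.69\\
\midrule
4 & 3 & 158.65 & 185.4 & 0.27464 & 130.4\\
4 & 4 & 518.55 & 440.0 & 0.22556 & 357.5\\
4 & 5 & 1281.78 & 894.6 & 0.18786 & 777.3\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
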